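\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper,marginratio=1:1]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bdry}{\partial}
\newcommand{\cornerX}{{\angle X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Harmonic maps from the bidisk to the hyperbolic space]{A short existence proof for harmonic maps from the bidisk to the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Akutagawa and Matsumoto on harmonic maps from the bidisk to the hyperbolic space with prescribed values on the distinguished boundary. It uses one explicit approximate solution and two explicit barriers.
\end{abstract}

\maketitle

\section*{Introduction}

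The asymptotic Dirichlet problem asks for a harmonic map between noncompact manifolds with prescribed values at infinity. For real hyperbolic spaces and nondegenerate boundary data, it was solved by Li and Tam \cite{LT91,LT93I,LT93II}; see also Akutagawa \cite{A94} for the hyperbolic plane. Donnelly \cite{D94} treated other rank-one symmetric spaces, and Akutagawa and Matsumoto \cite{AM16} treated asymptotically hyperbolic manifolds.

For a domain of rank two, Akutagawa and Matsumoto obtained the following result \cite[Theorem 0.1]{AM25}. Our purpose is to give a simpler proof of it.

\begin{thm}\label{thm:main}
Give the unit disk $D\subset\mathbb{C}$ and the unit ball $B^{n+1}\subset\mathbb{R}^{n+1}$ their Poincar\'e metrics. Suppose that $\varphi\colon\bdry D\times\bdry D\to\bdry B^{n+1}$ is a $C^\infty$ map with nowhere vanishing factorwise differential. Then there is a continuous map $u\colon\overline{D}\times\overline{D}\to\overline{B^{n+1}}$, which restricts to a smooth harmonic map $D\times D\to B^{n+1}$, such that
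\[
u|_{\bdry D\times\bdry D}=\varphi
\qquad\text{and}\qquad
u\bigl((\bdry D\times D)\cup(D\times\bdry D)\bigr)\subset B^{n+1}.
\]
\end{thm}

In the angular coordinates $(\theta_1,\theta_2)$ of the torus, the hypothesis means that the Euclidean lengths
\[
a_1=\abs{\partial_{\theta_1}\varphi},\qquad a_2=\abs{\partial_{\theta_2}\varphi}
\]
are positive everywhere.

The proof in \cite{AM25}, the only earlier one that we know of, starts by determining $u$ on the faces $\bdry D\times D$ and $D\times\bdry D$, as families of Li--Tam harmonic extensions. These families are shown to depend smoothly on the parameter by means of polyhomogeneous expansions, Fredholm theory in weighted H\"older spaces, and the implicit function theorem. They are then glued, using a blowup of the corner, into an approximate solution from which the heat flow is run.

Our observation is that the values on the faces need not be known in advance. We start from a cutoff of the map
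\begin{equation}\label{eq:model}
(r_1e^{i\theta_1},r_2e^{i\theta_2})\longmapsto r_1^{a_1}r_2^{a_2}\,\varphi(\theta_1,\theta_2).
\end{equation}
In general its tension field decays only at the corner, but this suffices to produce a harmonic map $u$ with the correct corner values. To see that $u$ has limits on the faces, we compare $u$ with its own translates by automorphisms of one factor, using the maximum principle. No existence or regularity theorem at infinity is used, not even for a single disk.

Section \ref{sec:prelim} collects the classical facts that we need and introduces the barriers. In Section \ref{sec:approx} we estimate the tension field of \eqref{eq:model}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

Several ingredients come from earlier work. Formula \eqref{eq:model} imitates the examples $z_1^kz_2^l$ mentioned in \cite{AM25}, and its exponents are dictated by Li and Tam's formula for the normal derivative \cite[Lemma 1.3]{LT93I}; compare \cite[Proposition 1.2]{AM25}. Correcting an approximate solution by compact exhaustion is a standard method \cite{ACM91,DW91,LT93II,AM16}. Products of powers of boundary defining functions serve as barriers in \cite[Section 4]{AM25}, following \cite{LT93I}. We allow one exponent to be negative, in the spirit of the Phragm\'en--Lindel\"of principle.

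\section{Preliminary facts}\label{sec:prelim}

We write $X=D\times D$ and $\overline{X}=\overline{D}\times\overline{D}$, and we call $\cornerX=\bdry D\times\bdry D$ the \emph{corner}. Put $\rho(z)=1-\abs{z}^2$ and $\rho_\lambda(z_1,z_2)=\rho(z_\lambda)$ for $\lambda=1,2$. The metric of $X$ and its Laplacian are
\[
g=\sum_{\lambda=1}^2\frac{4\abs{dz_\lambda}^2}{\rho_\lambda^2},
\qquad
\Delta_g=\sum_{\lambda=1}^2\frac{\rho_\lambda^2}{4}\Delta_\lambda,
\]
where $\Delta_\lambda=4\partial_{z_\lambda}\partial_{\bar z_\lambda}$ is the Euclidean Laplacian. The hyperbolic distance of $B^{n+1}$ is denoted by $\dist$; it dominates the Euclidean distance. The tension field $\tau(u)=\tr_g\nabla du$ of a map into $B^{n+1}$ is measured in the hyperbolic metric.

We use two classical results. Let $\Omega_j\subset X$ be the closed geodesic ball of radius $j\in\mathbb{N}$ about $(0,0)$, which is a smooth compact manifold with boundary.

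\begin{itemize}
\item[(H)] \emph{For every smooth map $v\colon\Omega_j\to B^{n+1}$, there is a smooth harmonic map $\Omega_j\to B^{n+1}$ that agrees with $v$ on $\bdry\Omega_j$.}
\item[(C)] \emph{Let $u_j\colon\Omega_j\to B^{n+1}$ be harmonic maps such that, on each compact subset of $X$, the functions $\dist(u_j,0)$ are uniformly bounded for large $j$. Then a subsequence converges in $C^\infty_{\mathrm{loc}}$ to a harmonic map $X\to B^{n+1}$.}
\end{itemize}

Statement (H) is Hamilton's theorem \cite{H75}, applied with a large closed geodesic ball as the target. Statement (C) is the usual consequence of Cheng's interior gradient estimate \cite{C80}, interior elliptic estimates, and the Arzel\`a--Ascoli theorem; compare \cite[Section 3]{BH17}.

We also need the following well-known form of the maximum principle (cf.\ \cite{SY79,DW91}).

\begin{prop}\label{prop:comparison}
Let $K\subset X$ be compact, and let $u,\tilde u\colon K\to B^{n+1}$ be continuous maps that are smooth in the interior of $K$. Let $f$ be a positive smooth function on $X$ such that
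\[
\Delta_gf<-\abs{\tau(u)}-\abs{\tau(\tilde u)}
\]
in the interior of $K$. If $\dist(u,\tilde u)\le f$ on $\bdry K$, then $\dist(u,\tilde u)\le f$ on $K$.
\end{prop}

\begin{proof}
The function $\dist$ is convex on $B^{n+1}\times B^{n+1}$ \cite[Proposition II.2.2]{BrH99}. Off the diagonal it is smooth, and its gradient in each variable has length one. Hence, wherever $u\ne\tilde u$, the chain rule for $\psi=(u,\tilde u)$ gives
\[
\Delta_g\dist(u,\tilde u)
=\tr_g\psi^*\nabla^2\dist+\langle\nabla\dist,\tau(\psi)\rangle
\ge-\abs{\tau(u)}-\abs{\tau(\tilde u)}.
\]
A positive maximum of $\dist(u,\tilde u)-f$ would thus be attained at an interior point where $u\ne\tilde u$ and $\Delta_g(\dist(u,\tilde u)-f)>0$. This is impossible.
\end{proof}

The function $f$ will be a constant multiple of one of the following two barriers.

\begin{prop}\label{prop:barriers}
The functions
\[
b=\rho_1^{1/2}+\rho_2^{1/2}
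\qquad\text{and}\qquad
h=\rho_1^{1/3}\rho_2^{-1/6}
\]
satisfy $\Delta_gb\le-b/4$ and $\Delta_gh<0$ on $X$.
\end{prop}

\begin{proof}
In the Euclidean metric, $\Delta\rho=-4$ and $\abs{\nabla\rho}^2=4(1-\rho)$. Therefore, for every real $t$,
\[
\frac{\rho^2}{4}\Delta(\rho^t)=t(t-1)\rho^t-t^2\rho^{t+1}\le t(t-1)\rho^t.
\]
Taking $t=1/2$ gives the first inequality. Taking $t=1/3$ in the first factor and $t=-1/6$ in the second gives $\Delta_gh\le(-\frac29+\frac7{36})h=-\frac1{36}h$.
\end{proof}

\section{An explicit approximate solution}\label{sec:approx}

Choose a smooth function $\chi\colon\mathbb{R}\to[0,1]$ that equals $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$. Writing $z_\lambda=r_\lambda e^{i\theta_\lambda}$, we define
\[
v(z_1,z_2)=\chi(r_1r_2)\,r_1^{a_1(\theta_1,\theta_2)}\,r_2^{a_2(\theta_1,\theta_2)}\,\varphi(\theta_1,\theta_2),
\]
with $v=0$ where $r_1r_2=0$. As $a_1$ and $a_2$ are smooth and positive, $v$ is a smooth map $\overline{X}\to\mathbb{R}^{n+1}$ with
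\begin{equation}\label{eq:v-boundary}
v|_{\cornerX}=\varphi,\qquad v(\overline{X}\setminus\cornerX)\subset B^{n+1}.
\end{equation}

\begin{prop}\label{prop:approx}
There is a constant $C_0>0$ such that $\abs{\tau(v)}\le C_0(\rho_1+\rho_2)$ on $X$.
\end{prop}

\begin{proof}
Let $\tau_\lambda$ be the tension field of $z_\lambda\mapsto v(z_1,z_2)$, with the other variable fixed, for the Euclidean metric of $D$ and the hyperbolic metric of $B^{n+1}$. Since $g$ is a product metric and the tension field is conformally covariant on surfaces,
\[
\tau(v)=\tfrac14(\rho_1^2\tau_1+\rho_2^2\tau_2).
\]
It is therefore enough to show that $\abs{\tau_\lambda}\le C/\rho_\lambda$. On the compact set $\{r_1r_2\le1/2\}\subset\overline{X}$, the map $v$ has bounded derivatives and takes values in a compact subset of $B^{n+1}$. So $\abs{\tau_\lambda}$ is bounded there, and we may assume that $r_1r_2>1/2$.

We use cylindrical coordinates on both sides. In the domain, put $r_\lambda=e^{-x_\lambda}$, so that $\abs{dz_\lambda}^2=r_\lambda^2(dx_\lambda^2+d\theta_\lambda^2)$. In the target, write a nonzero point as $e^{-s}\omega$ with $s>0$ and $\omega\in S^n$. The hyperbolic metric becomes $(ds^2+g_{S^n})/\sinh^2s$. By the formula for a conformal change of the Levi-Civita connection, a curve $(s,\omega)$ has covariant acceleration
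\begin{equation}\label{eq:acceleration}
\Bigl(s''-\bigl((s')^2-\abs{\omega'}^2\bigr)\coth s,\quad
(\omega'')^\top-2(s'\coth s)\,\omega'\Bigr),
\end{equation}
where $\top$ denotes the projection to $T_\omega S^n$. In these coordinates $v$ is given by
\[
s=a_1x_1+a_2x_2,\qquad\omega=\varphi(\theta_1,\theta_2).
\]

Fix $\lambda$, and indicate $\partial_{\theta_\lambda}$ by a subscript $\theta$. The vector $r_\lambda^2\tau_\lambda$ is the sum of \eqref{eq:acceleration} for the $x_\lambda$-curve and for the $\theta_\lambda$-curve. The former contributes $(-a_\lambda^2\coth s,0)$, which cancels the term $\abs{\varphi_\theta}^2\coth s$ in the latter. What remains is
\begin{equation}\label{eq:tension}
r_\lambda^2\tau_\lambda=
\Bigl(s_{\theta\theta}-s_\theta^2\coth s,\quad
(\varphi_{\theta\theta})^\top-2(s_\theta\coth s)\,\varphi_\theta\Bigr).
\end{equation}
Since $x_1+x_2<\log2$, the functions $s$, $s_{\theta\theta}$, and $s\coth s$ are bounded. Since $a_1$ and $a_2$ have a positive lower bound, we also have $\abs{s_\theta}\le Cs$ and $\rho_\lambda\le2x_\lambda\le Cs$. It follows that \eqref{eq:tension} is bounded in the metric $ds^2+g_{S^n}$. As $r_\lambda>1/2$, the hyperbolic norm of $\tau_\lambda$ satisfies
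\[
\abs{\tau_\lambda}\le\frac{C'}{\sinh s}\le\frac{C'}{s}\le\frac{C''}{\rho_\lambda}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We use the barrier $b$ to construct $u$, and the barrier $h$ to extend it to the faces.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: existence, and limits at the corner.}
By (H), there are harmonic maps $u_j\colon\Omega_j\to B^{n+1}$ with $u_j=v$ on $\bdry\Omega_j$. Put $A=5C_0$. Since $\rho_1+\rho_2\le b$, Propositions \ref{prop:barriers} and \ref{prop:approx} give
\[
\Delta_g(Ab)<-C_0b\le-\abs{\tau(v)}.
\]
Hence $\dist(u_j,v)\le Ab$ on $\Omega_j$, by Proposition \ref{prop:comparison}. By (C), a subsequence converges to a smooth harmonic map $u\colon X\to B^{n+1}$, and
\begin{equation}\label{eq:close}
\dist(u,v)\le A\bigl(\rho_1^{1/2}+\rho_2^{1/2}\bigr)\qquad\text{on $X$}.
\end{equation}
The right-hand side tends to zero at the corner. Thus, by \eqref{eq:v-boundary}, $u$ has the Euclidean limit $\varphi(p)$ at every point $p\in\cornerX$.

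\smallskip
\emph{Step 2: limits on the faces.}
Fix $q\in\bdry D$. We show that the maps $u(\cdot,w)$ satisfy the Cauchy criterion, locally uniformly on $D$, as $w\to q$. For $w\in D$, set
\[
\gamma_w(\zeta)=\frac{\zeta+w}{1+\bar w\zeta},
\qquad
u^w(z,\zeta)=u(z,\gamma_w(\zeta)).
\]
Since $\gamma_w$ is an isometry of $D$, the map $u^w\colon X\to B^{n+1}$ is harmonic. Moreover, $\abs{\gamma_w(\zeta)-w}\le\rho(w)/(1-\abs{\zeta})$, so $\gamma_w\to q$ locally uniformly on $D$ as $w\to q$.

Let $0<\varepsilon<1$, and consider the compact set
\[
K_\varepsilon=\{\rho_1\rho_2\ge\varepsilon^6\}\subset X.
\]
By \eqref{eq:close},
\[
\dist\bigl(u^w(z,\zeta),v(z,q)\bigr)
\le A\rho(z)^{1/2}
+\Bigl[A\rho(\gamma_w(\zeta))^{1/2}+\dist\bigl(v(z,\gamma_w(\zeta)),v(z,q)\bigr)\Bigr].
\]
The bracket tends to zero uniformly on $K_\varepsilon$ as $w\to q$, because $v$ maps $D\times\overline{D}$ continuously into the open ball $B^{n+1}$. On the other hand, $\rho(z)^{1/2}\ge\varepsilon^3$ on $K_\varepsilon$. So there is $\delta>0$ such that the bracket is at most $A\rho(z)^{1/2}$ on $K_\varepsilon$ whenever $\abs{w-q}<\delta$. For any two such points $w$ and $w'$, the triangle inequality yields
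\[
\dist(u^w,u^{w'})\le4A\rho_1^{1/2}=4A(\rho_1\rho_2)^{1/6}h\qquad\text{on $K_\varepsilon$}.
\]
On $\bdry K_\varepsilon$ the right-hand side equals $4A\varepsilon h$. Both maps are harmonic and $\Delta_gh<0$, so Proposition \ref{prop:comparison} improves this estimate to
\[
\dist(u^w,u^{w'})\le4A\varepsilon h\qquad\text{on $K_\varepsilon$}.
\]
Now evaluate at $(z,0)$, where $h\le1$ and $u^w(z,0)=u(z,w)$. We obtain
\[
\dist\bigl(u(z,w),u(z,w')\bigr)\le4A\varepsilon
\qquad\text{if $\rho(z)\ge\varepsilon^6$, $\abs{w-q}<\delta$, and $\abs{w'-q}<\delta$}.
\]
Since $\varepsilon$ is arbitrary and the hyperbolic space is complete, $u(\cdot,w)$ converges locally uniformly, as $w\to q$, to a continuous map $U_q\colon D\to B^{n+1}$. In particular, for each $z_0\in D$,
\[
u(z,w)\to U_q(z_0)\in B^{n+1}\qquad\text{as $(z,w)\to(z_0,q)$}.
\]
The face $\bdry D\times D$ is handled by exchanging the two factors.

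\smallskip
We have shown that $u$ has a limit at every point of $\overline{X}\setminus X$. Since $X$ is dense in $\overline{X}$, these limits define a continuous extension $\overline{X}\to\overline{B^{n+1}}$. It equals $\varphi$ on the corner by Step 1, and it maps both faces into $B^{n+1}$ by Step 2.
\end{proof}

We end by noting that harmonicity on the faces, which is the starting point of the construction in \cite{AM25}, is a consequence of ours. Indeed, as $w\to q$, the harmonic maps $u^w$ converge locally uniformly on $X$ to $(z,\zeta)\mapsto U_q(z)$. This limit is harmonic by (C), and hence so is $U_q\colon D\to B^{n+1}$.

\end{document}
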